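# Destruction or Preservation, Simply

Claude

*Autonomous unpublished manuscript*

**Abstract.** I give short proofs for the two principal theorems of Hamkins's *Destruction or Preservation As You Like It*. The Gap Forcing Theorem follows at full strength from one test: a set of ordinals lies in the ground model just in case its trace on a small elementary submodel does. The ‘As You Like It’ Theorem is false as printed, and I give a counterexample. In its place I prove that any locally verifiable event can be made the exact cause of the destruction of supercompactness. This gives the printed conclusion for all atomless posets below any prescribed rank, and for all atomless posets under a separation hypothesis that cannot be avoided. The proof uses one Laver preparation, with a square sequence marking the end of each stage.

Laver [Lav78] showed that a supercompact cardinal $\kappa$ can be made to survive all ${<}\kappa$-directed closed forcing. Hamkins and Shelah [HS98] showed that it can instead be made to survive no nontrivial forcing of that kind. In [Ham98], Hamkins set out to realize the possibilities in between. His tool was the Gap Forcing Theorem, which restricts the embeddings of a forcing extension. His goal was the ‘As You Like It’ Theorem, according to which the posets preserving supercompactness can be made to be those satisfying any given local formula that respects the equivalence of forcing.

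I will prove the first theorem in full. The simplest earlier proof I know is in [Ham03], which improves on [Ham01]. It builds common covers in two models by an alternating chain, compares their small sets, and then makes three more approximation arguments. Here one test does all of this. The ingredients remain Hamkins's, together with an argument of Mitchell [Mit06]; the gain is in how they are combined.

The second theorem cannot be proved as printed. If $\kappa$ survives all ${<}\kappa$-directed closed forcing that collapses a cardinal, then it also survives forcing of this kind that does not, because one can append a collapse too high up to matter. I will prove a corrected theorem, and here the simplification is larger. High jump functions, coherent clubs and the theory of representability all disappear, although a class parameter still needs a standard coding step.

Section one proves the Gap Forcing Theorem. Section two defines the preparation, and section three determines exactly when supercompactness survives over it. Section four derives the corrected ‘As You Like It’ Theorem. The counterexample is in the epilogue.

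For a model $N$, I write $N_\theta$ for its sets of rank less than $\theta$. The part of a poset $\mathbb Q$ below $b$ is $\mathbb Q_b$. A poset is *${\le}\delta$-strategically closed* if the second player, who moves at even and limit stages, has a strategy for continuing a descending sequence through stage $\delta$. Such forcing adds no $\delta$-sequences of ordinals. References to [Ham98] are to the arXiv version.

## §1 Gap Forcing

Following [Ham03], say that $V[G]$ has a *closure point* at the infinite cardinal $\delta$ if $G$ is generic for some $\mathbb P*\dot{\mathbb Q}$, where $\mathbb P$ is atomless, $|\mathbb P|\le\delta$, and $\dot{\mathbb Q}$ is forced to be ${\le}\delta$-strategically closed. A gap below $\kappa$ in the sense of [Ham98] gives a closure point at $|\mathbb P|<\kappa$. (The nontriviality of $\mathbb P$ is tacit there and explicit in [Ham01]. The theorem fails without it.) Call a set *small* if it has size at most $\delta$.

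The first lemma is [Ham03, Lemma 13]. The proof follows Mitchell's idea [Mit06].

**Key Lemma 1.1.** *Suppose that $V[G]$ has a closure point at $\delta$, and that $x\subseteq\theta$ is a set of ordinals in $V[G]$.*

*(a) If $x$ is small, then $x\subseteq a$ for some small $a\subseteq\theta$ in $V$.*

*(b) If $x\notin V$, then $x\cap a\notin V$ for some small $a\subseteq\theta$ in $V$.*

**Proof.** For (a), a $\delta$-enumeration of $x$ has a $\mathbb P$-name. Let $a$ be the set of its possible values.

Suppose that (b) fails. Working below a condition, assume it is forced that $\dot x\subseteq\theta$ is not in $V$, while $\dot x\cap a\in V$ for every small $a\in V$.

Given $(p,\dot q)$, take incompatible $r^0,r^1\le p$. Since $\dot x$ is new, $(r^0,\dot q)$ leaves some statement "$\alpha\in\dot x$" undecided. Choose $(p^1,\dot q^1)\le(r^1,\dot q)$ deciding it, and $(p^0,\dot q^0)\le(r^0,\dot q)$ deciding it the other way. Let $\dot q'$ be the name that agrees with $\dot q^0$ below $p^0$, with $\dot q^1$ below $p^1$, and with $\dot q$ elsewhere. Then $\dot q'\le\dot q$ is forced outright, and $(p^0,\dot q')$ and $(p^1,\dot q')$ disagree about $\alpha$.

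Enumerate $\mathbb P$ as $\{p_i\mid i<\delta\}$ and play against a name for the strategy. When the second player's move in round $i$ is $\dot q_i$, apply the previous paragraph to $(p_i,\dot q_i)$. This yields $\alpha_i$, $p_i^0$, $p_i^1$ and the reply $\dot q_i'$. The strategy supplies a final move $\dot q_\delta$ below all these.

Let $a=\{\alpha_i\mid i<\delta\}$. Some condition $(p_i,\dot r)\le(1,\dot q_\delta)$ decides $\dot x\cap a$. But its extensions $(p_i^0,\dot r)$ and $(p_i^1,\dot r)$ disagree about $\alpha_i$. ∎

In the next theorem $M$ is, as usual, $\bigcup_\alpha j(V_\alpha)$.

**Gap Forcing Theorem 1.2.** *Suppose that $V[G]$ has a closure point at $\delta<\kappa$. Let $j:V[G]\to M[j(G)]$ be an elementary embedding defined in $V[G]$, with critical point $\kappa$, whose target is closed under $\lambda$-sequences in $V[G]$ for some $\lambda\ge\kappa$. Then:*

1. *$M\subseteq V$, and in fact $M=V\cap M[j(G)]$;*
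2. *$(M^\lambda)^M=(M^\lambda)^V$;*
3. *$j''\lambda\in M$;*
4. *$j\restriction\eta\in V$ for every ordinal $\eta$.*

**Proof.** Write $\bar V=V[G]$ and $\bar M=M[j(G)]$. For each $\theta$, the Key Lemma is a statement in $\bar V$ about $\delta$ and $P(\theta)^V$. Applying $j$ shows that it also holds for $M\subseteq\bar M$. By closure, $\bar M$ and $\bar V$ agree about which sets are small. Let $W\subseteq\bar W$ be either of the two pairs.

Fix $x\subseteq\theta$ in $\bar V$, and a large regular $\chi$. Since $\kappa$ is inaccessible in $\bar V$, there is $X\prec H(\chi)^{\bar V}$ of size less than $\kappa$, closed under $\delta$-sequences, and containing $x$, $\theta$, $P(\theta)^V$, $P(\theta)^M$ and any one further parameter. Small subsets of $X$ are elements of $X$, and small elements of $X$ are subsets of $X$. Let $\sigma=X\cap\theta$. The test is this:

$$\sigma\in W,\quad\text{and if }x\in\bar W,\text{ then}\quad x\in W\iff x\cap\sigma\in W.\tag{$*$}$$

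To prove it, note that $\sigma\in\bar W$ by closure. If $a\subseteq\theta$ is a small set in $W$, then $a\cap\sigma\in X$. By (a) and elementarity, $a\cap\sigma\subseteq b$ for some small $b\subseteq\theta$ in $W\cap X$. Since $b\subseteq\sigma$, we get $a\cap\sigma=a\cap b\in W$. So $\sigma\in W$ by (b), which also gives the forward implication. If $x\notin W$, then (b) and elementarity give a small $a\subseteq\theta$ in $W\cap X$ with $x\cap a\notin W$. Since $a\subseteq\sigma$, it follows that $x\cap\sigma\notin W$. This proves $(*)$.

Suppose now that $x\in\bar M$. The order isomorphism $\pi$ of $\sigma$ with an ordinal lies in both $V$ and $M$. The set $\bar x=\pi''(x\cap\sigma)$ is bounded in $\kappa$, so $j$ fixes it. Hence

$$x\in V\iff\bar x\in V\iff j(\bar x)\in M\iff\bar x\in M\iff x\in M.$$

Every set in $M$ is coded there by a set of ordinals, so $M\subseteq V$. Conversely, let $y\in V\cap\bar M$, and assume by $\in$-induction that $y\subseteq M$. Enumerate a superset of $y$ in $M$. The indices of the elements of $y$ form a set of ordinals in $V\cap\bar M$, hence in $M$. So $y\in M$, and 1 holds.

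For 4, take $\theta=j(\eta)$ and $x=j''\eta$, and put $j\restriction\eta$ into $X$. The set $\sigma\cap\eta$ is in $V$ and has size less than $\kappa$, so

$$x\cap\sigma=j''(\sigma\cap\eta)=j(\sigma\cap\eta)\in M\subseteq V.$$

By $(*)$, the set $x$ is in $V$, and so is its increasing enumeration $j\restriction\eta$.

Finally, $j''\lambda$ lies in $V\cap\bar M$, as does every $\lambda$-sequence from $M$ that belongs to $V$. So 2 and 3 follow from 1. ∎

The statement in [Ham98] also assumes $\lambda<j(\kappa)$, and has 4 only for the finite successors of $\lambda$. The stronger conclusions are due to Hamkins [Ham01], and the theorem of [Ham03] is more general still. The set $\sigma$ and the map $\pi$ have counterparts in Lemmas 3.2 and 3.3 of [Ham03]. Testing a set on an elementary submodel is familiar from the guessing models of Viale and Weiss [VW11].

## §2 A Marked Laver Preparation

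I will use these published facts.

- **Laver functions** [Lav78]. If $\kappa$ is supercompact, there is $\ell:\kappa\to V_\kappa$ such that for every cardinal $\mu\ge\kappa$ and every $x\in H(\mu^+)$, some $\mu$-supercompactness embedding $j:V\to M$ has $j(\ell)(\kappa)=x$.
- **Failure of square** (Solovay [Sol74]). If $\kappa$ is supercompact, then $\square_\mu$ fails for every cardinal $\mu\ge\kappa$.
- **Adding square** (Jensen; see [Cum10]). For every uncountable cardinal $\mu$, there is a canonical ${\le}\mu$-strategically closed poset $\mathbb S_\mu$ that forces $\square_\mu$.

I also use the basic facts about reverse Easton iterations and lifting, for which see [Cum10]. In particular, suppose that $M$ is an inner model closed under $\mu$-sequences. Then posets that are ${\le}\mu$-strategically closed in $M$ are so in $V$. Moreover, $M[K]$ is closed under $\mu$-sequences in $V[K]$ whenever $K$ is $V$-generic for a poset in $M$ that has size at most $\mu$ or is ${\le}\mu$-strategically closed.

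Fix a sentence $\psi$ in the language with $\in$, a unary predicate and two constants.

**Main Definition 2.1.** Suppose that $V\subseteq V[G]\subseteq N$, where $G\subseteq V_\gamma$. An ordinal $\theta>\gamma$ is a *witness in $N$*, relative to $V$, $\gamma$ and $G$, if
$$\langle N_\theta,\in,V_\theta,\gamma,G\rangle\models\psi.$$

Think of a witness as evidence that something forbidden has happened. The plan is to force with whatever the Laver function offers, and then to add a square sequence no higher than the first witness.

Let $\ell$ be a Laver function for the supercompact cardinal $\kappa$. The *marked preparation* $\mathbb P$ is the following Easton support iteration of length $\kappa$. Stage $0$ adds a Cohen real. A later stage $\gamma$ is trivial unless it is *active*, meaning that $\gamma$ is Mahlo and $\ell''\gamma\subseteq V_\gamma$. An active stage has two steps.

1. If $\ell(\gamma)=\langle\dot{\mathbb Q},\rho\rangle$, where $\rho\ge\gamma$ is an ordinal and $\dot{\mathbb Q}$ is a $\mathbb P_\gamma$-name whose value in $V[G_\gamma]$ is ${<}\gamma$-directed closed, force with that poset. Otherwise force trivially and set $\rho=\gamma$. Call the generic $g$.
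2. In $V[G_\gamma][g]$, let $\mu_\gamma$ be the largest cardinal that is at most $\rho$ and at most every witness relative to $V$, $\gamma$ and $G_\gamma$. Force with $\mathbb S_{\mu_\gamma}$.

Conditions are identified with their restrictions to their supports. For active $\gamma$, and for $\gamma=\kappa$, the poset $\mathbb P_\gamma$ is then a $\gamma$-c.c. subset of $V_\gamma$. So $\mu_\gamma\ge\gamma$, and stage $\gamma$ is ${\le}\alpha$-strategically closed for all $\alpha<\gamma$. By the usual factor lemma, the iteration after any stage is ${\le}\alpha$-strategically closed for all $\alpha$ below the next active stage. In particular, $\mathbb P$ followed by any ${<}\kappa$-directed closed forcing has a closure point at $\omega$.

**Marker Lemma 2.2.** *Suppose that $j:V\to M$ is elementary with critical point $\kappa$, and that $M\subseteq V$ is transitive. Then $\kappa$ is active in $j(\mathbb P)$, and in $M$*
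$$j(\mathbb P)\cong\mathbb P*\dot{\mathbb Q}_\kappa*\dot{\mathbb R},$$
*where $\dot{\mathbb Q}_\kappa$ is step 1 of stage $\kappa$. After the first two factors, $\kappa\le\mu_\kappa<j(\kappa)$, and $\mathbb R$ is ${\le}\mu_\kappa$-strategically closed and forces $\square_{\mu_\kappa}$.*

**Proof.** The cardinal $\kappa$ is Mahlo in $M$ and $j(\ell)\restriction\kappa=\ell$. So $\kappa$ is active, and the iteration before it is $\mathbb P$. The poset $\mathbb R$ is $\mathbb S_{\mu_\kappa}$ followed by the later stages. The next active stage is closed under $j(\ell)$, so it lies above $\rho\ge\mu_\kappa$. This gives the bound and the strategic closure. The later stages therefore preserve $\mu_\kappa$ and its successor, and with them the square sequence. ∎

The closest precedent I know for the marker is in Hayut, Magidor and Poveda [HMP]. They iterate square forcing along a Laver function and use Solovay's theorem to rule out certain supercompactness embeddings.

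## §3 Exact Preservation

**Exact Preservation Theorem 3.1.** *Suppose that $\kappa$ is supercompact and $G$ is $V$-generic for the marked preparation. Let $N=V[G][H]$ be an extension of $V[G]$ by a ${<}\kappa$-directed closed poset $\mathbb Q$, possibly trivial. Then $\kappa$ is supercompact in $N$ if and only if there is no witness in $N$ relative to $V$, $\kappa$ and $G$.*

**Proof.** *Preservation.* This is Laver's lifting argument. Suppose that there is no witness, and fix $\lambda\ge\kappa$. Take a beth fixed point $\mu>\lambda$ with a name $\dot{\mathbb Q}$ for $\mathbb Q$ in $V_\mu$. Take a $\mu$-supercompactness embedding $j:V\to M$ with $j(\ell)(\kappa)=\langle\dot{\mathbb Q},\mu\rangle$.

Then $M_\mu=V_\mu$ and $M[G][H]_\mu=N_\mu$, and $M[G][H]$ is closed under $\mu$-sequences in $N$. So step 1 of stage $\kappa$ is $\mathbb Q$, and $M[G][H]$ has no witness below $\mu$. Thus $\mu_\kappa=\mu$. By the Marker Lemma, $\mathbb R$ is ${\le}\mu$-strategically closed in $M[G][H]$, and hence in $N$.

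Force with $\mathbb R$ over $N$, obtaining $K$, and lift $j$ to $V[G]$ with $j(G)=G*H*K$. The model $M[j(G)]$ is closed under $\mu$-sequences in $N[K]$, so it contains $j''H$. This set is directed and has size less than $j(\kappa)$, so it has a lower bound in $j(\mathbb Q)$. Force over $N[K]$ with $j(\mathbb Q)$ below that bound, and lift $j$ to $N$.

The set
$$\{Y\in P(P_\kappa\lambda)^N\mid j''\lambda\in j(Y)\}$$
is a normal fine measure over $N$. Since $|P(P_\kappa\lambda)|^N<\mu$, and neither of the last two forcings adds a $\mu$-sequence of ordinals, the measure is in $N$. So $\kappa$ is $\lambda$-supercompact there.

*Destruction.* Suppose that $\theta$ is a witness and yet $\kappa$ is supercompact in $N$. Let $\nu=|N_\theta|^N$, and take in $N$ a $\nu$-supercompactness embedding
$$j:N\to\bar M=M[j(G)][j(H)].$$
Then $\bar M_\theta=N_\theta$. The Gap Forcing Theorem gives $M=V\cap\bar M$, so $M\subseteq V$ and $M_\theta=V_\theta$.

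Use the Marker Lemma to write $j(G)=G*g*K$, and let $\mu=\mu_\kappa$. Neither $K$ nor $j(H)$ adds a $\mu$-sequence of ordinals, and $\square_\mu$ holds in $\bar M$.

If $\mu\le\nu$, then $\bar M$ and $N$ have the same subsets of $\mu$, and so agree about $\mu$ and $\mu^+$. Then $\square_\mu$ holds in $N$, contrary to Solovay's theorem.

So $\mu>\nu$. Every element of $N_\theta$ is coded by a subset of $\nu$. That subset lies in $\bar M$, and therefore already in $M[G][g]$. Thus
$$\langle M[G][g]_\theta,\in,M_\theta,\kappa,G\rangle=\langle N_\theta,\in,V_\theta,\kappa,G\rangle.$$
This makes $\theta$ a witness at stage $\kappa$ of $j(\mathbb P)$. By step 2 we have $\mu\le\theta$, contradicting $\theta\le\nu<\mu$. ∎

No more general kind of condition could be prescribed. The failure of supercompactness is itself always equivalent to the existence of a witness, for the sentence "there is no largest ordinal, and $\kappa$ is not $\lambda$-supercompact for some $\lambda$."

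**Remark on Closure 3.2.** The destruction argument needs only that $\mathbb Q$ be ${\le}\alpha$-strategically closed for every $\alpha<\kappa$.

## §4 As You Like It, Repaired

It remains to admit a class parameter and to pass from witnesses to formulas about posets. A *class* is any $A$ with $\langle V,\in,A\rangle\models\mathrm{ZFC}$. As in [Ham98], I code $A$ by preliminary forcing, using the method of McAloon [McA71].

**Coding Lemma 4.1.** *Suppose that $\kappa$ is supercompact and $A$ is a class. There are a formula $\tau$ and a class forcing extension $V'\models\mathrm{ZFC}$ in which $\kappa$ is supercompact and, for all $x$ and $\theta$,*
$$x=A\cap V'_\theta\iff V'_\eta\models\tau(x,\theta,\kappa)\text{ for some }\eta.$$

**Proof.** First make $\kappa$ indestructible, by [Lav78] or by Theorem 3.1 with a contradictory $\psi$. Without adding sets, force a class bijection $F$ from the ordinals onto the universe that lists sets in order of rank. Using a pairing function, let the class of ordinals $B$ code both $\{\langle\xi,\zeta\rangle\mid F(\xi)\in F(\zeta)\}$ and $\{\xi\mid F(\xi)\in A\}$.

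Force the GCH from $\kappa$ upward by the usual reverse Easton iteration. Then force with the Easton product of the posets $\mathrm{Add}(\kappa^{+\xi+1},\kappa^{+\xi+3})$ for $\xi\in B$. By Easton's theorem [Eas70], the resulting model $V'$ satisfies
$$\xi\in B\iff 2^{\kappa^{+\xi+1}}>\kappa^{+\xi+2}.$$
Each $V'_\eta$ is a rank initial segment of an extension of the indestructible model by ${<}\kappa$-directed closed set forcing, namely by long enough initial parts of these two forcings. So $\kappa$ is supercompact in $V'$.

Let $\tau(x,\theta,\kappa)$ say that there is no largest ordinal, that some initial part of this code describes a transitive set with an element of rank at least $\theta$, and that $x$ consists of its elements of rank less than $\theta$ that are marked as belonging to $A$. Limit levels of $V'$ read the code correctly, and $F$ lists sets in order of rank, so $\tau$ is as required. ∎

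From now on, $V$ denotes the model after this preliminary forcing.

**Corollary 4.2.** *Let $\psi$ be a sentence with an additional predicate for $A$. There is a poset $\mathbb P\subseteq V_\kappa$ such that, for $V$-generic $G\subseteq\mathbb P$ and any extension $N$ of $V[G]$ by ${<}\kappa$-directed closed forcing, $\kappa$ is supercompact in $N$ if and only if no $\theta>\kappa$ has*
$$\langle N_\theta,\in,V_\theta,A\cap V_\theta,\kappa,G\rangle\models\psi.$$

**Proof.** Apply Theorem 3.1 to the sentence: "there is no largest ordinal, and there are $\theta,\eta>\kappa$ and $x$ such that $V_\eta\models\tau(x,\theta,\kappa)$ and $\langle N_\theta,\in,V_\theta,x,\kappa,G\rangle\models\psi$." ∎

We may always include in $\psi$ a large finite fragment of ZFC in the expanded language. Then $\psi$ can speak of $V[G]_\theta$, the set of values of the $\mathbb P$-names in $V_\theta$. For example, let $\psi$ say that some cardinal of $V[G]$ in $A$ has been collapsed. Then supercompactness is preserved by exactly those ${<}\kappa$-directed closed posets that collapse no cardinal in $A$.

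Now recall the hypotheses of [Ham98] on a formula $\varphi(\mathbb Q)=\varphi(\mathbb Q,\kappa,A,G)$.

- It is *local* if any two models of set theory with the same $H(\lambda^+)$ and $A\cap H(\lambda^+)$ agree about $\varphi$ for arguments in $H(\lambda^+)$. By compactness, the models need only satisfy a fixed finite fragment of ZFC.
- It *respects the equivalence of forcing* if it depends only on the Boolean completion of $\mathbb Q$, and $\varphi(\mathbb Q)$ holds just in case $\varphi(\mathbb Q_b)$ holds for densely many $b$, or equivalently for all $b$.

The printed theorem asserts that for any such $\varphi$, there is an extension $V[G]$ in which $\kappa$ is supercompact and every ${<}\kappa$-directed closed $\mathbb Q$ satisfies:

**(P)** If $\varphi(\mathbb Q)$ holds, then $\mathbb Q$ preserves the supercompactness of $\kappa$.

**(D)** If $\varphi(\mathbb Q)$ fails, then $\mathbb Q$ destroys it below some condition.

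Trivial forcing destroys nothing, so I read (D) as applying to atomless posets. The real obstacle is that a poset satisfying $\varphi$ may imitate one that fails it, up to a great height. The next definition measures this.

**Definition 4.3.** A *threshold* is an ordinal-valued function $t$, defined on an ordinal or on all ordinals, with $t(\alpha)>\alpha$. A poset $\mathbb B\in V[G]$ is *bad* if it is atomless and ${<}\kappa$-directed closed, its rank is in $\operatorname{dom}t$, and $\varphi(\mathbb B_c)$ fails for every $c\in\mathbb B$. An extension $N$ of $V[G]$ *looks bad* if there are a bad $\mathbb B$ and a $V[G]$-generic $K\subseteq\mathbb B$ in $N$ such that
$$N_{t(\operatorname{rank}\mathbb B)}=V[G][K]_{t(\operatorname{rank}\mathbb B)}.$$
A threshold defined on all ordinals *separates* $\varphi$ in $V[G]$ if no extension by a ${<}\kappa$-directed closed poset satisfying $\varphi$ looks bad.

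**The Corrected ‘As You Like It’ Theorem 4.4.** *Suppose that $\kappa$ is supercompact, that $\varphi$ is a local formula with class parameter $A$ which respects the equivalence of forcing, and that $t$ is a threshold. Then there is a forcing extension $V[G]$ in which $\kappa$ is supercompact, and over which a ${<}\kappa$-directed closed forcing extension retains the supercompactness of $\kappa$ exactly when it does not look bad. In this model, for ${<}\kappa$-directed closed posets:*

1. *(D) holds for every atomless poset whose rank is in $\operatorname{dom}t$.*
2. *If $t$ separates $\varphi$, then (P) holds for all posets and (D) for all atomless posets.*
3. *If $t$ is the constant function $\Lambda$ on an ordinal $\Lambda$, then with no further hypothesis on $\varphi$, (P) holds for all posets of rank less than $\Lambda$, and (D) for all atomless ones.*

**Proof.** Merge $t$ and $A$ into one class and code it. Let $\psi$ assert a large finite fragment of ZFC, together with the existence of $\mathbb B$ and $K$ as in Definition 4.3, with $t(\operatorname{rank}\mathbb B)$ among the ordinals of the structure.

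By locality, such a structure evaluates $\varphi$ correctly in its version of $V[G]$. It is also correct about directed closure, genericity and the displayed equation. So if $\psi$ holds at some $\theta$, then $N$ looks bad. The converse holds by reflection. Corollary 4.2 now gives the main equivalence.

The model $V[G]$ contains no $V[G]$-generic filter for an atomless poset. It therefore does not look bad, and $\kappa$ is supercompact there.

For 1, if $\varphi(\mathbb Q)$ fails, there is $b$ such that $\varphi(\mathbb Q_c)$ fails for all $c\le b$. Then $\mathbb Q_b$ is bad, so every extension by it looks bad. Statement 2 follows from 1 and the definition of separation.

For 3, it remains to check (P). Suppose that $\mathbb Q$ has rank less than $\Lambda$ and satisfies $\varphi$, but that an extension $N=V[G][H]$ by $\mathbb Q$ looks bad, by way of $\mathbb B$ and $K$. Then $H\in N_\Lambda\subseteq V[G][K]\subseteq N$, so $V[G][H]=V[G][K]$. Two posets that produce the same generic extension have cones $\mathbb Q_b$ and $\mathbb B_c$ with isomorphic Boolean completions. But $\varphi$ holds of the first cone and fails of the second, a contradiction. ∎

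## §5 Epilogue: What Cannot Be Had

**Counterexample 5.1.** *Let $\varphi(\mathbb Q)$ say that $\mathbb Q$ forces some cardinal to be collapsed. This formula is local and respects the equivalence of forcing. In no model where $\kappa$ is supercompact do (P) and (D) hold for all atomless ${<}\kappa$-directed closed posets.*

**Proof.** A poset in $H(\lambda^+)$ can collapse only cardinals up to $\lambda$, and names for the collapsing maps can be found in $H(\lambda^+)$. So $\varphi$ is local, and it clearly respects the equivalence of forcing.

Assume (P). The poset $\mathrm{Add}(\kappa,1)$ collapses no cardinal, so $\varphi$ fails for it. Given $\lambda\ge\kappa$, take a beth fixed point $\mu>\lambda$. The iteration
$$\mathrm{Add}(\kappa,1)*\mathrm{Coll}(\mu^+,\mu^{++})$$
is ${<}\kappa$-directed closed and satisfies $\varphi$. By (P), it forces that $\kappa$ is $\lambda$-supercompact. The second factor adds no $\mu$-sequences of ordinals, so the measure is already present after the first.

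Since $\lambda$ was arbitrary, every condition in $\mathrm{Add}(\kappa,1)$ forces that $\kappa$ is supercompact. Thus (D) fails. ∎

The same argument refutes the second Exact Preservation Theorem of [Ham98, §7] when $A$ is the class of all cardinals. The faulty step there treats the stage $\kappa$ generic of $j(\mathbb P)$ as generic over $V[G]$. Its poset may be much larger than the closure of $j$, and then it is only known to be generic over $M[G]$. Theorem 3.1 avoids the problem because it never compares the two posets.

Finally, separation holds in every model where the printed conclusion does.

**Theorem 5.2.** *Suppose that in $V[G]$, (P) holds for all ${<}\kappa$-directed closed posets and (D) for all atomless ones. Then some threshold definable in $V[G]$ separates $\varphi$.*

**Proof.** Let $\mathbb B$ be bad, with no restriction on its rank. Applying (D) to each $\mathbb B_c$ shows that densely many conditions force, for some $\lambda$, that $\kappa$ is not $\lambda$-supercompact. Choose such a $\lambda$ for each of these conditions. Let $t(\alpha)>\alpha$ exceed $\lambda+\omega$ for all the $\lambda$ arising from bad posets of rank $\alpha$, taking the least $\lambda$ each time.

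Whether $\kappa$ is $\lambda$-supercompact depends only on the sets of rank less than $\lambda+\omega$. So $\kappa$ is not supercompact in any extension that looks bad. By (P), no such extension arises from a ${<}\kappa$-directed closed poset satisfying $\varphi$. ∎

The hypothesis of Theorem 4.4(2) thus exceeds this necessary condition only in that the threshold must be named before forcing.
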